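\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\varoptk}{\textnormal{\sc VarOpt$_k$}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Variance-optimal stream sampling in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \varoptk\ reservoir holds $k$ items from a weighted stream and gives unbiased subset sum estimates of minimum average variance. Cohen, Duffield, Kaplan, Lund and Thorup maintain one in $O(\log k)$ worst-case or $O(\log\log k)$ amortized time per item. They also prove that $\Omega(\log k/\log\log k)$ worst-case time is needed if the sampling threshold must be available exactly.

For integer weights on the word RAM, we maintain a \varoptk\ reservoir in \emph{constant worst-case time} per item. The stream order is arbitrary, no items are buffered, and the inclusion probabilities are exact, although the threshold defining them is not computed. When the exact threshold is wanted after every item, we achieve $O(\log k/\log\log k)$ worst-case time, matching the lower bound. Both algorithms use $O(k)$ space.
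\end{abstract}

\section{Introduction}
Weighted items arrive in a stream that is too large to store. We keep $k$ of them, so that we can later estimate the total weight of subsets that were not known in advance. Cohen, Duffield, Kaplan, Lund and Thorup \cite{CDKLT} showed that this can be done efficiently with optimal average variance. We determine the worst-case time needed per item.

\subsection{Reservoir sampling with optimal variance}
In step $n$, item $n$ arrives with weight $w_n>0$. The first $k$ items fill the reservoir. After that, the sample $S_n$ is obtained by dropping one item of $S_{n-1}\cup\{n\}$ for good. For $n>k$, the \emph{threshold} $\tau_n$ solves $\sum_{i\le n}\min\{1,w_i/\tau_n\}=k$. A scheme is \varoptk\ if the following hold for every $n>k$.
\begin{description}
\item[(i)] Item $i$ is in $S_n$ with probability $\min\{1,w_i/\tau_n\}$. Its \emph{adjusted weight} $\hat w_i$ is $\max\{w_i,\tau_n\}$ if it is in $S_n$, and $0$ otherwise.
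\item[(ii)] $|S_n|=k$.
\item[(iii)] No two distinct adjusted weights have positive covariance.
\end{description}
The weight $w_I$ of a subset $I$ is estimated by $\hat w_I=\sum_{i\in I}\hat w_i$. By (i) and (ii), the average variance over subsets of each given size is minimal among all unbiased schemes with $k$ samples. Property (iii) adds variance bounds for individual subsets \cite{CDKLT,ST}.

\subsection{Optimal time for each item}
We use a word RAM with $\omega$-bit words. The weights, $k$ and the stream length are positive integers below $2^\omega$. The stream is fixed in advance but unknown to the algorithm.

As in \cite{CDKLT}, we can draw a uniform real from $(0,1)$ in constant time. These reals enter only constant-size expressions that are compared or rounded to an index. Each such test compares a real of density at most $2^{O(\omega)}$ with quantities independent of it. Hence, if the reals are truncated to $O(\omega)$ bits, the whole run agrees with the exact one except with probability $2^{-\omega}$.

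\begin{theorem}\label{thm:one}
There is a \varoptk\ reservoir sampling scheme that uses $O(k)$ words and processes every item in $O(1)$ worst-case time.
\end{theorem}

Here the sample is explicit and the threshold is implicit. The threshold solves $\sum_{i\in S_n}\max\{w_i,\tau_n\}=\sum_{i\le n}w_i$, so repeated median selection finds it in $O(k)$ time. A subset query already spends that much time scanning the sample. The scheme also maintains a number that can be used in place of $\tau_n$ while changing every $\hat w_I$ by at most $\tau_n/256$.

The lower bound of \cite[Section 5]{CDKLT} concerns the exact threshold. With logarithmic word length and integer weights of size $O(k^3)$, either some arrival or the reading of $\tau_n$ takes $\Omega(\log k/\log\log k)$ memory accesses. We show that this is tight.

\begin{theorem}\label{thm:two}
The reservoir sampling scheme of \cite{CDKLT} can be implemented in $O(k)$ words and $O(\log k/\log\log k)$ worst-case time per item, with the exact threshold reported after every item.
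\end{theorem}

The $O(\log k)$ bound of \cite{CDKLT} allows arbitrary real weights, but in that generality the problem contains sorting. Give $k$ items the weights $k^{3x_i}$, for distinct integers $x_i$, and continue with $k$ items of larger, increasing exponents. By (i), the first $k$ items are dropped in sorted order with probability $1-O(k^{-2})$. A similar reduction appears in \cite{Gan}.

\subsection{Known schemes and techniques}
\paragraph{Variance-optimal reservoirs}
The scheme of \cite{CDKLT} has the same distribution as that of Chao \cite{Chao}. Its amortized cost is a constant number of priority queue operations. This gives $O(\log\log k)$ time, or $O(\sqrt{\log\log k})$ expected time \cite{HT,Th}. Constant time was obtained in \cite{CDKLT} only as an expected amortized bound for long, randomly ordered streams. We know of no later improvement of these bounds.

\paragraph{Constant time for related tasks}
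Duffield, Lund and Thorup \cite{DLT} get constant time for priority sampling by buffering extra items. Buffering also works for \varoptk, but then the stored items are not a sample of size $k$ after every arrival. Hentschel, Haas and Tian \cite{HHT} get constant amortized time with a sample that shrinks when some items dominate, so (i) and (ii) can fail. Gan et al.\ \cite{Gan} get constant update time for independent sampling from a set that is stored in full.

\paragraph{Borrowed techniques}
Grouping weights by magnitude is standard in dynamic sampling \cite{HMM}. Simulating a coin without computing its bias is the theme of Bernoulli factories \cite{KO}. The search in Theorem~\ref{thm:two} combines fractional cascading \cite{CG} with an idea of Chan and P\u{a}tra\c{s}cu \cite{CP}: each packed comparison either advances the search or shrinks its numerical range.

We use three deterministic linear-space structures, with the following worst-case times for $s$ entries of $O(\omega)$ bits.
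\begin{description}
\item[(D1)] Ordered sets with insert, delete, predecessor, rank and select, in $O(1+\log s/\log\omega)$ time \cite{PT}.
\item[(D2)] Sequences of counters with $\pm1$ updates, insertion and deletion of zero counters, prefix sums, and search by prefix sum, in $O(1+\log s/\log\omega)$ time \cite[Theorem 2]{Bille}.
\item[(D3)] Ordered sets with insert, delete and predecessor, in $O(\sqrt{\log s/\log\log s})$ time \cite{AT}.
\end{description}

\subsection{Contents}
Section~\ref{sec:thr} collects facts about the threshold. Section~\ref{sec:scheme} gives the sampling scheme of Theorem~\ref{thm:one}, and Section~\ref{sec:impl} gives its data structure. Section~\ref{sec:exact} proves Theorem~\ref{thm:two} and depends only on Section~\ref{sec:thr}. Section~\ref{sec:chernoff} proves Chernoff bounds for the new scheme.

\section{\varoptk\ and its threshold}\label{sec:thr}
For a \emph{level} $x>0$, define
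\[
V_n(x)=k-\sum_{i\le n}\min\{1,w_i/x\},\qquad
N_n(x)=k-|\{i\le n:w_i\ge x\}|,
\]
\[
F_n(x)=xV_n(x)=\int_0^xN_n(y)\,dy .
\]
The functions $V_n$ and $N_n$ are nondecreasing in $x$ and nonincreasing in $n$. Also $V_n\le N_n$, and $F_n$ is convex. The \emph{tally} of a set of items is the pair consisting of their number and their total weight. Let $\sigma_n(x)$ be the tally of the items $i\le n$ with $w_i<x$. It determines $F_n(x)$ in constant time.

We extend the threshold by setting $\tau_n=0$ for $n<k$ and $\tau_k=\min_{i\le k}w_i$. Then, for every $n$,
\[
x>\tau_n\iff F_n(x)>0 .
\]
Item $n$ lowers $V(x)$ by $\min\{1,w_n/x\}$. This has two consequences. The threshold needs at least $V_n(x)$ further steps to reach $x$. Also, the \emph{volume} $V_n(y)-V_n(x)$ of an interval $[x,y]$ never decreases with $n$.

Suppose $n\ge k$ and (i), (ii) hold at time $n$. All items heavier than $\tau_n$ are sampled, so for $x>\tau_n$ exactly $N_n(x)$ sampled items are lighter than $x$. Hence
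\begin{equation}\label{eq:area}
F_n(x)=\int_{\tau_n}^xN_n(y)\,dy=\sum_{i\in S_n}(x-\hat w_i)_+\qquad(x\ge\tau_n).
\end{equation}

A \emph{stage} is a sequence of steps $m+1,\dots,n$ with $m\ge k$. Its \emph{old} items $i\in S_m$ have $u_i=\max\{w_i,\tau_m\}$. Its \emph{new} items $j\in\{m+1,\dots,n\}$ have $u_j=w_j$. For a stage of one step we have $F_{n-1}(\tau_n)=\min\{w_n,\tau_n\}$, so \eqref{eq:area} gives
\begin{equation}\label{eq:step}
\sum_{i\in S_{n-1}\cup\{n\}}(\tau_n-u_i)_+=\tau_n .
\end{equation}
The scheme of \cite{Chao,CDKLT} drops item $i$ with probability $(\tau_n-u_i)_+/\tau_n$. We call this a \emph{basic step}. Since it drops only one item, no two inclusions are positively correlated.

The next lemma is a case of the recurrence of \cite{CDKLT}.

\begin{lemma}\label{lem:rec}
Suppose (i)--(iii) hold at time $m$. Suppose that, conditioned on the past, a stage keeps exactly $k$ items, keeps each $i$ with probability $\min\{1,u_i/\tau_n\}$, and has no positively correlated pair of inclusions. Then (i)--(iii) hold at time $n$.
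\end{lemma}
\begin{proof}
Put $u_i=0$ for items dropped earlier. A kept item gets $\hat w_i=\max\{u_i,\tau_n\}=\max\{w_i,\tau_n\}$. Thus $\E[\hat w_i]=\E[u_i]=w_i$, which gives (i). For $i\ne j$ we get $\E[\hat w_i\hat w_j]\le\E[u_iu_j]\le w_iw_j$.
\end{proof}

\section{Sampling without the threshold}\label{sec:scheme}
We cannot afford to evaluate $F_n$ at arbitrary levels. We can, however, maintain it at a few random levels chosen in advance, and we show that this suffices.

\subsection{Cells and probes}
Fix $\eta=2^{-6}$, $\eps=2^{-8}$ and $r=2^{17}$. Let $\cdots<a_e<a_{e+1}<\cdots$ be the numbers $2^p(1+q\eta)$, where $p,q$ are integers and $0\le q<1/\eta$. \emph{Band} $e$ is the interval $[a_e,a_{e+1})$. We have
\begin{equation}\label{eq:band}
\eta/2\le1-a_e/a_{e+1}\le\eta .
\end{equation}
For $n\ge k$, let $\alpha_n$ be half the left end of the band containing $\tau_n$. It is itself a band boundary, and $\tau_n/3\le\alpha_n\le\tau_n/2$. Step $n$ \emph{visits} an interval if that interval meets $[\max\{\tau_{n-1},\alpha_n\},\tau_n]$.

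Each visited band $e$ will have a \emph{height function} $H$, whose values are powers of two and at least $r$. The band is partitioned into \emph{cells} $C=[a,b)$ with
\[
\int_CH(x)\,dx\le\eps a_e ,
\]
where equality holds for all cells except possibly the lowest. Heights and cells depend only on the weights. Each cell has a prescribed constant number of \emph{probes}. A probe is a random level with density $H(x)/(\eps a_e)$ on $C$, and is void with the remaining probability. All probes are independent. Section~\ref{sec:impl} proves the following.

\begin{proposition}\label{prop:cells}
With $O(k)$ space and $O(1)$ worst-case time per step, we can provide the following in each step $n>k$.
\begin{itemize}
\item[(a)] The visited cells, of which there are $O(1)$, an indication of which contain $\tau_{n-1}$ and $\tau_n$, and the value $F_{n-1}(\alpha_n)$.
\item[(b)] A numbering of $S_{n-1}$ with constant-time access. For each level $x>\tau_{n-1}$ in a visited cell, the items lighter than $x$ are among the first $H(x)$ and include the first $H(x)/r$.
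\item[(c)] The probes $x$ of the visited cells, their heights $H(x)$, and the outcomes of comparing them with $\tau_{n-1}$ and $\tau_n$.
\end{itemize}
The numbering depends on the probes only through earlier decisions about which items to drop.
\end{proposition}

If $[a,b)$ is the cell of $\tau_n$, then (b) gives $F_n(b)\le\eps\tau_n$. By \eqref{eq:area}, $b$ is the substitute for $\tau_n$ promised after Theorem~\ref{thm:one}.

We use the probes of a cell $[a,b)$ in three ways. To \emph{thin} a random object by $p$ is to keep it with probability $p$ and otherwise make it void.
\begin{itemize}
\item A probe $x$ thinned by $1/H(x)$ is a \emph{uniform level}. Its density on the cell is $1/(\eps a_e)\ge1/a$.
\item Take a probe $x$ and the item $i$ at a uniform position in $\{1,\dots,H(x)\}$. Keep the pair if this item exists and $x>\max\{w_i,\tau_{n-1}\}$. The result is a \emph{dart}. By (b), it has density $1/(\eps a_e)$ on all such pairs $(i,x)$.
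\item Let $u\in[a,b)$ be a number that we can compare with probes. Thinning a uniform level and comparing it with $u$ gives \emph{coins} of bias $u/b$, $a/u$ and $a/u-a/b$, because
\[
1-\frac ub=\int_u^b\frac{dx}b,\qquad
1-\frac au=\int_a^u\frac{a\,dx}{x^2},\qquad
\frac au-\frac ab=\int_u^b\frac{a\,dx}{x^2}.
\]
\end{itemize}

We divide the steps after $k$ into stages. A \emph{jump} is a single step in which the threshold changes cell. A \emph{run} is a maximal sequence of steps in which it stays in one cell. A cell is visited by at most two jumps and one run. Each of these gets its own $O(1)$ probes, which are therefore independent of the past.

\subsection{When the threshold changes cell}
\begin{lemma}\label{lem:jump}
In a jump we can perform a basic step in $O(1)$ worst-case time.
\end{lemma}
\begin{proof}
Let $[a,b)$ be the cell of $\tau_n$, so $\tau_{n-1}<a$. By \eqref{eq:step}, the set
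\[
\Omega=\{(i,x):i\in S_{n-1}\cup\{n\},\ u_i<x<\tau_n\}
\]
has measure $\tau_n$. We must drop the item of a uniform point of $\Omega$. Split $\Omega$ into the following $M=O(1)$ parts.
\begin{enumerate}
\item The points of the new item below $a$.
\item The points of old items below $\alpha_n$. If there are any, then by \eqref{eq:step} and (b) they all belong to the item in position 1. Their measure is $F_{n-1}(\alpha_n)$.
\item The points of the new item in $[a,b)$.
\item For each visited cell, the points of old items in that cell.
\end{enumerate}
Call a visited cell \emph{inner} if it contains neither threshold and is not the lowest of its band. Let $\Omega_0$ consist of parts 1 and 2, together with the points $(i,x)$ where $x$ is in an inner cell and $i$ is among the first $H(x)/r$ items. By (b), $\Omega_0\subseteq\Omega$.

An inner cell of band $e$ contributes measure exactly $\eps a_e/r$ to $\Omega_0$, and its probes are never void. So we know $|\Omega_0|$, and we can draw a uniform point of $\Omega_0$ in constant time without failure. Part 3 and the at most $1/\eta+3$ cells that are not inner have total measure at most $(1/\eta+4)\eps\tau_n\le\tau_n/2$. Every other part has at least a $1/r$ fraction in $\Omega_0$. Hence
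\[
\mu:=|\Omega_0|/b\ge1/(3r).
\]

Write the desired density $1/\tau_n$ on $\Omega$ as $\mathbf 1_{\Omega_0}/b+\phi$. Then $\phi\ge0$, and $\phi$ has the \emph{known} mass $1-\mu$.

A \emph{trial} picks one of the $M$ parts uniformly and generates a possibly void point with density $1/a$ on it. This is direct for parts 1 and 2. For the others we thin a uniform level or a dart. The trial accepts its point with probability $a/\tau_n-a/b$ if it lies in $\Omega_0$, and with probability $a/\tau_n$ otherwise. An accepted point has density $\phi/M$.

Make $R=3rM$ independent trials. They all fail with the known probability
\[
f=\Bigl(1-\frac{1-\mu}M\Bigr)^R\le\frac1{1+R(1-\mu)/M}\le\mu .
\]
If some trial succeeds, output the first accepted point with probability $(1-\mu)/(1-f)$. This contributes density $\phi$. In all remaining cases, which have total probability $\mu$, output a uniform point of $\Omega_0$.
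\end{proof}

\subsection{When the threshold stays in a cell}
A run can be arbitrarily long, so we cannot spend new probes on each of its steps. Instead we plan the whole run at its start, allowing at most three replacements.

Let the run start with step $m+1$ in the cell $[a,b)$ of band $e$. By \eqref{eq:area} and (b),
\begin{equation}\label{eq:small}
b-a\le\eps a,\qquad F_m(b)=\sum_{i\in S_m}(b-u_i)_+\le\eps a .
\end{equation}
For each step $j$ of the run, $F_m(\tau_j)=\sum_{m<l\le j}\min\{w_l,\tau_j\}$. So the new items have total weight at most $\eps a$, and $F_m(\tau_j)-F_m(\tau_{j-1})=w_j$. Put $J_j=(\tau_{j-1},\tau_j]$, and for old $i$ let $\ell_{ij}$ be the length of $J_j\cap(u_i,\infty)$. Then
\begin{equation}\label{eq:ell}
\sum_i\ell_{ij}=w_j,\qquad\text{and}\qquad
\ell_{ij'}=|J_{j'}|\ \text{ if }\ell_{ij}>0\text{ for some }j<j' .
\end{equation}

\paragraph{Chains}
A \emph{chain} is either void or a triple $(i,y,y')$. The pair $(i,y)$ has density $2u_i/y^2$ on $u_i<y<b$. Given this pair, $y'$ has density $2y^2/(u_iy'^2)$ on $(y,b)$, and is $\infty$ otherwise.

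We get $(i,y)$ by thinning a dart by $(2\eps a_eb/y^2)\cdot(u_i/b)$. We get $y'$ by thinning a uniform level above $y$ by $(2\eps a_ey^2/(ay'^2))\cdot(a/u_i)$. In each product the first factor is a known number below 1, and the second is one of our coins.

The chain is \emph{on} item $i$. It \emph{starts} in the step $j$ with $y\in J_j$, where it prescribes that $i$ be replaced by $j$. If $y'\in J_{j'}$ with $j'>j$, it also prescribes that $j$ be replaced by $j'$ in step $j'$. We say that the chain \emph{acts} in these steps, whether or not we carry out its prescriptions.

\paragraph{The scheme}
Draw two independent chains $X$ and $Y$. Pick one of them by a fair coin and \emph{truncate} it, that is, set its $y'$ to $\infty$. Let $K(X,Y)$ be the event that $Y$ is on a different item than $X$, starts in a later step than $X$, and starts in a step where $X$ does not act. Independently choose one of three modes.
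\begin{itemize}
\item With probability $1/4$, execute $X$, and execute $Y$ if $K(X,Y)$ holds.
\item With probability $1/4$, do not execute $X$, and execute $Y$ if $K(X,Y)$ fails.
\item With probability $1/2$, execute neither.
\end{itemize}
A new item is dropped on arrival unless an executed chain takes it. We know whether $K(X,Y)$ holds when $Y$ starts. Two executed chains never act in the same step, by the definition of $K$ and because one of them is truncated. So this is a valid reservoir scheme, and it takes constant time per step.

\begin{lemma}\label{lem:run}
Every prefix $m+1,\dots,n$ of a run satisfies the conditions of Lemma~\ref{lem:rec}.
\end{lemma}
\begin{proof}
Let $\tau=\tau_n$. A chain is in \emph{state} $ij$ if it is on $i$ and its last action up to time $n$ is in step $j$. Define
\[
g_{ij}=\frac{\ell_{ij}}\tau,\qquad
\rho_{ij}=\int_{J_j\cap(u_i,\infty)}\frac{u_i}{z^2}\,dz,\qquad
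v_{ij}=g_{ij}-\rho_{ij}.
\]
Then $q_i:=\sum_jg_{ij}=(1-u_i/\tau)_+$ and $p_j:=\sum_ig_{ij}=w_j/\tau$. Also $\sum_jv_{ij}=0$.

\emph{Single items.} A truncated chain has state $ij$ with probability $2\rho_{ij}$. For an untruncated chain on $i$, the pair $(y,y')$ has density $4/y'^2$. The larger of those among $y,y'$ that are at most $\tau$ thus has, at $z\in(u_i,\tau]$, density
\[
\frac{2u_i}{z^2}-\int_z^\tau\frac{4\,dt}{t^2}+\frac{4(z-u_i)}{z^2}
=\frac{2u_i}{z^2}+4\Bigl(\frac1\tau-\frac{u_i}{z^2}\Bigr).
\]
So an untruncated chain has state $ij$ with probability $2\rho_{ij}+4v_{ij}$. Averaging over the fair coin, each of $X$ and $Y$ has state $ij$ with probability $2g_{ij}$, and
\begin{equation}\label{eq:joint}
\Pr[X\text{ has state }ij,\ Y\text{ has state }i'j']=4(g_{ij}g_{i'j'}-v_{ij}v_{i'j'}).
\end{equation}
Given $X$ and $Y$, each of them is executed with probability exactly $1/4$. Hence an executed chain has state $ij$ with probability $g_{ij}$. Old item $i$ is therefore dropped with probability $q_i$, and new item $j$ is present with probability $p_j$, as required.

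\emph{Pairs of chains.} Say that $X$ and $Y$ \emph{clash} if they act in a common step. Suppose both have started, on different items. If they do not clash, exactly one of $K(X,Y)$ and $K(Y,X)$ holds. If they clash, neither holds. Since $X$ and $Y$ are exchangeable, for $i\ne i'$ the probability that the executed chains have states $ij$ and $i'j'$, in either order, is
\begin{equation}\label{eq:pair}
\tfrac14\Pr[X\text{ has state }ij,\ Y\text{ has state }i'j',\text{ no clash}]
\le g_{ij}g_{i'j'}-v_{ij}v_{i'j'} .
\end{equation}

\emph{Two old items.} Summing \eqref{eq:pair} over $j,j'$ shows that $i$ and $i'$ are both dropped with probability at most $q_iq_{i'}$.

\emph{Two new items $j<j'$.} For $u_i<z\le\tau$ we have
\[
\Bigl|\frac1\tau-\frac{u_i}{z^2}\Bigr|
=\Bigl|\frac{z-u_i}{z^2}-\frac{\tau-z}{z\tau}\Bigr|\le\frac{\tau-u_i}{a^2}.
\]
Thus $|v_{ij}|\le\ell_{ij}(\tau-u_i)_+/a^2$. By \eqref{eq:small} and \eqref{eq:ell},
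\[
\sum_i|v_{ij}|\le\frac{\eps w_j}a,\qquad
\sum_i|v_{ij'}|\le\frac{\eps|J_{j'}|}a,\qquad
\sum_ig_{ij}g_{ij'}=\frac{w_j|J_{j'}|}{\tau^2}.
\]
Summing \eqref{eq:pair} over $i\ne i'$, both items are present with probability at most
\[
p_jp_{j'}-w_j|J_{j'}|\bigl(1/\tau^2-\eps^2/a^2\bigr)\le p_jp_{j'} .
\]

\emph{An old item $i$ and a new item $j$.} We need $\Pr[i\notin S_n,\ j\in S_n]\ge q_ip_j$. The chain holding $j$ is either on $i$ or on another item. By \eqref{eq:joint}, \eqref{eq:pair} and $\sum_{j'}v_{ij'}=0$, this probability equals
\[
g_{ij}+q_i(p_j-g_{ij})-\tfrac14\Pr[Z].
\]
Here $Z$ is the event that $X$ has started on $i$, that $Y$ has a state $i'j$ with $i'\ne i$, and that they clash. The clash is in a step $l\le j$. We bound $\Pr[Z]$ using the independent chains before truncation.

If $l=j$, then $X$ is on $i$ and acts in step $j$, and $Y$ is not void. The first event has probability at most
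\[
\int_{J_j\cap(u_i,\infty)}\frac{2u_i+4(z-u_i)}{z^2}\,dz\le\frac{4\ell_{ij}}a ,
\]
and the second has probability at most $2\eps$ by \eqref{eq:small}.

The case $l<j$ is possible only if $\ell_{ij}=|J_j|$, and it requires the $y'$ of $Y$ to lie in $J_j$. This has probability $\sum_{i'}\int_{J_j}4(z-u_{i'})_+z^{-2}\,dz\le4\eps|J_j|/a$.

Altogether $\frac14\Pr[Z]\le3\eps\ell_{ij}/a\le4\eps g_{ij}$. Since $q_i\le\eps$, the probability we want is at least $q_ip_j+g_{ij}(1-5\eps)\ge q_ip_j$.
\end{proof}

Lemmas~\ref{lem:rec}, \ref{lem:jump} and~\ref{lem:run} reduce Theorem~\ref{thm:one} to Proposition~\ref{prop:cells}.

\section{An $O(1)$ implementation}\label{sec:impl}
We now prove Proposition~\ref{prop:cells}. Each band is prepared in the background, from the top down. We fix $H(x)$ once $N(x)$ can no longer change much before the threshold passes $x$. At that point there is still time to do the work.

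\subsection{Pieces and buckets}
To break ties, give item $i$ the \emph{key} $(w_i,i)$, identify level $x$ with $(x,0)$, and order keys lexicographically. Let $N_n(f)$ be $k$ minus the number of items $i\le n$ with key at least $f$. For $n\ge k$, at least $N_n(f)$ sampled items lie below $f$, with equality if the weight in $f$ exceeds $\tau_n$.

Band $e$ has a \emph{frontier} $f_e$, initially $a_{e+1}$. Its \emph{raw part} is $[a_e,f_e)$, and the band is \emph{complete} when $f_e=a_e$. The rest of the band is divided into $O(\log k)$ key intervals called \emph{pieces}. On each piece $H$ is constant. Only $O(\omega)$ bands and $O(\omega^2)$ pieces are ever used, so (D1) locates a key among them in constant time.

The sampled items of a piece or raw part are kept in an unordered array, its \emph{bucket}. An item arriving below the band of the threshold simply joins the raw bucket of its own band. The sizes of the nonempty buckets are kept, in order, in (D2). This numbers the sample, with constant-time access, insertion and deletion.

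On the pieces of band $e$, let $z(x)=\int_x^{a_{e+1}}H$. Cell number $l$ of the band is $\{x:\lceil z(x)/(\eps a_e)\rceil=l\}$. Each of its probes is $z^{-1}(\theta)$, with $\theta$ uniform in $((l-1)\eps a_e,l\eps a_e]$. The probe is void if $\theta>z(a_e)$. We draw $\theta$ when the cell is created, and compute $z^{-1}(\theta)$ when the piece containing it is created. Cell boundaries are computed in the same way.

A cell stores the tally of all items that have arrived in it. For each probe, it also stores the tally of those items that lie below the probe. As $z$ is linear on a piece, an item in a piece is \emph{recorded} in these tallies in constant time.

\subsection{Making the pieces}
For $j\ge17$, call $(e,j)$ \emph{ripe} at time $n$ if $\tau_n\ge a_{e-1}$ or $N_n(a_{e-1})\le\eta2^j$. A ripe pair stays ripe.

\begin{lemma}\label{lem:ripe}
If $(e,j)$ is not ripe at time $n$, then $V_n(a_e)\ge\eta^22^{j-1}$. If it is ripe, then $V_n(x)\le\eta2^j+2\eta N_n(x)$ for all $x>\tau_n$ in $[a_e,a_{e+1}]$.
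\end{lemma}
\begin{proof}
Use $F_n(x)=F_n(a_{e-1})+\int_{a_{e-1}}^xN_n$ and \eqref{eq:band}. In the first case $F_n(a_{e-1})>0$ and the integrand exceeds $\eta2^j$. In the second, $F_n(a_{e-1})\le a_{e-1}\eta2^j$ and the integrand is at most $N_n(x)$, which is positive.
\end{proof}

The \emph{job} $(e,j)$ has \emph{scale} $j$. It is \emph{ready} at time $n$ if $(e,j)$ is ripe, $\tau_n<a_e$, band $e$ is incomplete and has no running job, and
\[
2^j\le N_n(f_e)<2^{j+1}.
\]
A job launched at time $s$, with $f=f_e$, does the following.
\begin{enumerate}
\item By linear-time selection among the raw items of time $s$, it finds the key $f'$ with $N_s(f')=2^{j-1}$. If there are too few raw items, it takes $f'=a_e$.
\item It creates the piece $[f',f)$ with height $2^{j+1}$, together with its $O(2^j)$ cells, and sets $f_e=f'$. Later arrivals go directly to the piece.
\item It scans the raw bucket, moving and recording the items of the piece.
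\end{enumerate}
While the threshold is below $a_e$, all items of the band are sampled, and fewer than $2^{j+1}$ lie in $[a_e,f)$. So the job takes $O(2^j)$ constant-time \emph{units}. The number of units does not depend on any random choice. A band has at most one job of each scale.

\begin{lemma}\label{lem:height}
Let $x$ be a level in this piece. If $m\ge s$ and $\tau_m<x$, then $N_m(f)\le H(x)$ and $N_m(f')\ge H(x)/8$.
\end{lemma}
\begin{proof}
The first bound holds at time $s$ and therefore later. By Lemma~\ref{lem:ripe}, $V_s(x)\le5\eta2^j$. An arrival with key at least $f'$ lowers $V(x)$ by at least $1/2$. Since $V_m(x)>0$, there are at most $10\eta2^j$ such arrivals. Thus $N_m(f')\ge2^{j-1}-10\eta2^j\ge2^{j-2}$.
\end{proof}

\subsection{Scheduling the jobs}
We can find the ready jobs of a given scale $j$ in constant time. Suppose $(e,j)$ is ready. If $\tau_n\ge a_{e-1}$, then band $e$ follows the band of the threshold. Otherwise $N_n(a_{e-1})<2^j\le N_n(a_{e+1})$, so the $(k-2^j+1)$st item from the top of the numbering lies in band $e-1$ or $e$. This leaves three candidates for $e$, and (D2) supplies the values of $N_n$ needed to test them.

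At the end of step $n$ we \emph{poll} scale $17+\nu$, where $2^\nu$ is the largest power of two dividing $n$, and launch its ready jobs. Thus scale $j$ is polled every $d_j=2^{j-16}$ steps. We then spend $c$ units on running jobs, lowest scale first, where $c$ is a large constant.

The next two lemmas are proved together by induction on time. The second ensures that the threshold never reaches a band with a running job.

\begin{lemma}\label{lem:work}
A job of scale $j$ finishes within $d_j$ steps.
\end{lemma}
\begin{proof}
Suppose job $(e,j')$ is launched at time $s$, and put $x=a_{e+1}$. Then $N_s(x)\ge2^{j'}$, so Lemma~\ref{lem:ripe} gives $V_s(x)\le3\eta N_s(x)$. By convexity of $F_s$,
\begin{equation}\label{eq:vol}
V_s(a_{e+2})-V_s(x)\ge(1-x/a_{e+2})\bigl(N_s(x)-V_s(x)\bigr)\ge\eta2^{j'}/4 .
\end{equation}
Band $e+1$ keeps at least this volume forever.

Consider the jobs of scale at most $j$ launched in $2d_j$ consecutive steps ending with step $n$. Let $e_1$ and $e_2$ be their lowest and highest bands. Then $V_n(a_{e_1+1})\ge-2d_j$, and Lemma~\ref{lem:ripe} gives $V_n(a_{e_2})\le2^j$. The cost of the jobs of one band is dominated by that of the largest. For $e\le e_2-2$, use \eqref{eq:vol} to charge this cost to the volume of band $e+1$. These volumes sum to at most $2^j+2d_j$. The two remaining bands cost $O(2^j)$. The total is therefore $O(2^j)=O(d_j)$ units, independently of $c$.

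Now take the first job to exceed its bound, and let $j$ be its scale. During its $d_j$ steps, all $cd_j$ units went to jobs of scale at most $j$, launched within a window of $2d_j$ steps. This is impossible for large $c$.
\end{proof}

\begin{lemma}\label{lem:deadline}
Let $T$ be the first step with $\tau_T\ge a_e$. After step $T-1$, band $e$ has no running job, and it is complete or has $N_{T-1}(f_e)<r$.
\end{lemma}
\begin{proof}
We show the following by downward induction on $j\ge17$. From the end of step $T-2d_j$ on, the band has no running job of scale at least $j$, and it is complete or has $N(f_e)<2^j$. This is trivial if $2^j>k$.

Otherwise $T\ge k\ge4d_j$. At time $T-4d_j=T-2d_{j+1}$, the claim holds for $j+1$. At that time $V(a_e)\le4d_j<\eta^22^{j-1}$, so $(e,j)$ is ripe by Lemma~\ref{lem:ripe}. Scale $j$ is polled within the next $d_j$ steps. If the band is then incomplete with $N(f_e)\ge2^j$, job $(e,j)$ is either running or launched. Any such job ends within $d_j$ further steps, leaving the band complete or $N(f_e)\le2^{j-1}$. The case $j=17$ is the lemma.
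\end{proof}

\subsection{Processing an item}
We keep the tally of the band of the threshold and of each nonempty band above it. We also keep $\sigma_n$ at the left ends of the current band and the current cell. Step $n$ updates these and then proceeds as follows. For $n<k$, it only records and inserts the item and does the background work.
\begin{enumerate}
\item Find the band of $\tau_n$. To do so, evaluate $F_n$ at the ends of successive nonempty bands. Between these bands $F_n$ is linear. At most one item has weight in $(\tau_{n-1},\alpha_n)$, by \eqref{eq:step} if $n>k$ and trivially if $n=k$. So we examine $O(1/\eta)$ bands, and we also learn $\sigma_n(\alpha_n)$.
\item Complete each incomplete visited band by turning its raw part into a piece of height $r$. By Lemma~\ref{lem:deadline}, the raw part has fewer than $r$ items.
\item Record item $n$ if it falls in a piece. Walk through the visited cells, adding up their tallies. This gives $F_n$ and $F_{n-1}$ at their ends and at their probes.
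\item If $n>k$, drop an item as in Section~\ref{sec:scheme}. Update the buckets, poll, and do the background work.
\end{enumerate}

For the numbering in (b), we temporarily swap the lightest of the first $r$ items into position 1. Let $x>\tau_{n-1}$ be a level in a visited cell. If its piece was made by a job, (b) follows from Lemma~\ref{lem:height}, and the swap does no harm. Otherwise $H(x)=r$. The items lighter than $x$ are then among the first $r$, by Lemma~\ref{lem:deadline}. There is at least one of them, since $N_{n-1}(x)\ge1$. So (b) holds in this case too.

In both cases $N_{n-1}(x)\ge H(x)/r$, also when $n=k$. Hence each inner cell contributes at least $\eps\alpha_n/r$ to $F_{n-1}(\tau_n)\le\tau_n$. There are thus at most $3r/\eps+1/\eta+3$ visited cells. This proves (a), (c) and the time bound. Probe values affect only their own tallies and the sampling decisions.

It remains to bound the space. Volumes above the threshold sum to at most $k$. By \eqref{eq:vol}, the jobs of all bands not yet passed therefore create $O(k)$ words in total. The cells and piece records of passed bands are no longer needed. A step allocates $O(1)$ words, so releasing these records at a larger constant rate keeps the space at $O(k)$.

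The $O(\min\{k,\omega^2\})$ nonempty arrays of varying length are stored in pages of $\lceil k/\omega^2\rceil$ records. There are $O(\omega^2)$ pages, so (D1) locates them in constant time. This proves Proposition~\ref{prop:cells} and Theorem~\ref{thm:one}.

\section{An $O(\log k/\log\log k)$ implementation with the threshold}\label{sec:exact}
Let $B=\log k/\log\log k$ and $\beta=\lceil(\log k)^{1/4}\rceil$. We may assume that $k$ is large, so that $\beta\ge8$.

It suffices to solve two equations in $O(B)$ time per step. First, $F_n(x)=0$ gives $\tau_n$. We keep the new item with probability $\min\{1,w_n/\tau_n\}$. If it is kept, we solve $F_{n-1}(x)=U\min\{w_n,\tau_n\}$ with $U$ uniform in $(0,1)$. Using (D1) on the sample, we then drop a uniform old item among those lighter than $x$. By \eqref{eq:area}, the pair $(i,x)$ has density $1/\tau_n$ on $u_i<x<\tau_n$. So this is a basic step.

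\subsection{Blocks}
Let $h_l=\beta^l$, and let $L=O(B)$ be least with $3h_L\ge k$. A \emph{block} has a \emph{rank} in $\{1,\dots,L\}$, a range $[y,y')$, a time $s$, and a sorted array of levels $x$, each stored with $\sigma_s(x)$. The array includes $y$ and $y'$. There is one block of rank $L$. It has range $[1/2,2^{2\omega+1})$, time $0$, and no further entries.

For $l<L$, the finished blocks of rank $l$ partition $[1/2,y_l)$, where initially $y_l=1/2$. We maintain all the tallies $\sigma_n(y_l)$ in $O(L)$ time per step. When $V_s(y_l)$ falls to at most $2h_l$, we start building a block with time $s$ and range $[y_l,y')$. Here $y'$ is the least multiple of $2^{-\omega-1}$ with $V_s(y')\ge3h_l$. It exists because $V_s\ge k-1\ge3h_l$ at the total weight. The slope of $V_s$ on the range is at most $2k$, so $V_s(y')\le3h_l+1$.

We will finish each block within $h_l/2$ steps. Consequently $V_n(y_l)>h_l$ at all times. At time $s$ the new range has volume between $h_l$ and $h_l+2$, and volumes never decrease. So the range is covered by at most two finished blocks of rank $l+1$, its \emph{parents}. Also, only $O(1)$ blocks of each rank reach above the threshold. The others are discarded.

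An item is \emph{fresh} for a block if its weight lies in the block's range and it arrived after the block's time. A block of rank $l$ has at most $3h_l+1$ fresh items above the threshold. Indeed, if $x$ is the least of their weights, each of them lowers $V(x)$ by one, and $V(x)$ is still positive.

The \emph{own} items of a block of rank $l<L$ are the items in its range that are fresh for a parent and arrived by its time. Its array consists of the two ends, the boundary between the parents, the own weights, and the parent entries in its range whose index is divisible by $\beta^4$. By downward induction, the array has $O(\min\{k,h_{l+1}\})$ entries.

A \emph{gap} between consecutive entries lies within a \emph{stretch} of a parent, that is, between two consecutive indices divisible by $\beta^4$. On the gap, the functions $F$ of the block's time and of the parent's time differ by a linear function. The gap stores this function and a pointer to the stretch.

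For $t\ge0$, a \emph{group} of stride $\beta^t$ consists of the entries with index divisible by $\beta^t$ between two consecutive multiples of $\beta^{t+1}$, ends included. The last group and the last stretch end at the last entry. Each group is stored in (D1), with constant operation time. We can therefore evaluate $\sigma_s(x)$ anywhere in a block of time $s$ in $O(B)$ time: locate $x$ in its array, and follow the pointers at constant cost per rank.

Items above the threshold that are not yet own items of any block are \emph{pending}. They are kept in (D3) and in a sorted linked list. On arrival, a pending item of weight $w$ is \emph{tagged} with $\sigma_s(w)$, where $s$ is the time of the finished block of lowest rank that covers $w$. Only $O(\beta)$ pending items lie below $y_1$, so we can afford to delete those that the threshold passes.

\subsection{Solving the equations}
Let $G=F_m-\gamma$, with $m\in\{n-1,n\}$, be the function whose root we want. It is nondecreasing above $\tau_{n-1}$, where $N_m\ge0$. A \emph{bracket} is an interval $[x,x']$ there with $G(x)\le0<G(x')$.

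\begin{lemma}\label{lem:search}
With tables that take $O(\beta^3)$ time and $O(\beta^2)$ words per group, the root is found in $O(B)$ time. Tables are needed only for strides below $\beta^4$ and for ranks $l$ with $h_{l+2}\le k$.
\end{lemma}
\begin{proof}
Scan downwards from $y_1$ through the $O(\beta^2)$ entries of rank 1 and the $O(\beta)$ pending items. This gives a bracket inside one gap, on which $G$ is the block's $F$ plus a known linear function.

We preserve this situation as we move from a block to its parent. In the parent's stretch we process one group at each of the strides $\beta^3,\beta^2,\beta,1$. Each time we narrow the bracket until it contains no entry of the group in its interior. At rank $L$, the function $G$ is linear on the bracket and we solve directly. In the $O(1)$ ranks without tables we use binary search.

To process a group, find its first and last entries $x_p,x_{p'}$ inside the bracket, and evaluate $G$ there. We are done unless $G(x_p)\le0<G(x_{p'})$. In that case put $D=G(x_{p'})-G(x_p)$. For $p\le i\le p'$, let $\xi_i=(x_i-x_p)/(x_{p'}-x_p)$. Let $\Psi_i\ge0$ be the distance at $x_i$ from the block's $F$ up to its chord over $[x_p,x_{p'}]$. Write $\Psi_i=\Psi\psi_i$, with $\Psi=\max_i\Psi_i$ and $\psi_i\in[0,1]$. Adding a linear function does not change the $\Psi_i$, so
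\[
G(x_i)/D=G(x_p)/D+\xi_i-(\Psi/D)\psi_i .
\]
Since $G$ is monotone, $\Psi\le D$.

For each pair $(p,p')$, the table stores $\Psi$ and the vectors $\xi,\psi$ rounded to $\wp=\lfloor\omega/\beta\rfloor\ge8$ bits. These fit in $O(1)$ words. Constant-time packed arithmetic now approximates all the $G(x_i)/D$ to within $4\cdot2^{-\wp}$.

Let $i$ be the last index whose approximation is below $-4\cdot2^{-\wp}$, or $p$ if there is none. Let $i'$ be the first whose approximation is above $4\cdot2^{-\wp}$, or $p'$ if there is none. The entries strictly between have $|G|\le8\cdot2^{-\wp}D$. Evaluate $G$ exactly at $x_{i+1}$ and $x_{i'-1}$. Either the group is finished, or we repeat with the pair $(i+1,i'-1)$, for which $D$ is smaller by a factor of at least $2^{\wp-4}$.

Brackets are nested, so $D$ never increases during the whole search. It is a positive multiple of $2^{-\omega-1}$ and at most $2^{O(\omega)}$. So there are $O(\omega/\wp)=O(\beta)$ repetitions in total, and the time is $O(\beta^2+L)=O(B)$.
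\end{proof}

A block of rank $l$ occupies $O(\min\{k,h_{l+2}\})$ words. Reserving $O(1)$ such regions for each rank takes $O(k)$ space.

\subsection{Building the blocks}
Consider a block of rank $l$ with time $s$ and left end $y$. Within a parent of time $s'$,
\[
\sigma_s(x)=\sigma_s(y)+\sigma_{s'}(x)-\sigma_{s'}(y)+(\text{tally of the own items in }[y,x)).
\]
If we cross into the second parent, we restart this formula at the boundary. The construction has three parts.
\begin{enumerate}
\item Scan the pending items and parent boundaries upwards from $y$, skipping items that arrived after $s$. The tags give $V_s$ at each point in constant time. Stop when $V_s\ge3h_l$. Find $y'$ by binary search through the ranks, in $O(\log k)$ time.
\item Remove the own items from the pending set. Build the array, its groups and its tables.
\item Replay the arrivals after $s$ from a log of the last $k$ weights. This brings the tally at $y'$ up to date. Items that fall in the new range are tagged again, now from the new block. On catching up, set $y_l=y'$.
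\end{enumerate}
Part 3 ensures that the tags used in part 1 always refer to the parents.

An own item costs $O(\sqrt{\log k}+\beta^2)=O(\sqrt{\log k})$, and a new tag costs $O(B)$. There are $O(1+h_{l+2}/\beta^4)$ entries inherited from the parents, each costing $O(\beta^2)$. So all other work for the block costs $O(h_l+\log k)$.

In each step we spend $cB$ time on unfinished blocks, lowest rank first.

\begin{lemma}
For a large constant $c$, every block of rank $l$ is finished within $h_l/2$ steps.
\end{lemma}
\begin{proof}
Take the first block to fail, and let $l$ be its rank. During its $h_l/2$ steps, all the time went to blocks of rank at most $l$, started within a window of $h_l$ steps. We show that this work is $O(Bh_l)$, independently of $c$.

An item is an own item at most once. If it arrived before the window, then at the start of the window it was above the threshold and fresh for a block of rank at most $l+1$, finished or not. There are thus $O(h_{l+1})$ own items. They cost $O(\beta h_l\sqrt{\log k})=O(Bh_l)$.

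Blocks under construction at the same time have disjoint ranges. So each arrival in the window is tagged again at most once, for a total of $O(Bh_l)$.

Finally, successive blocks of rank $l'$ start at least $h_{l'}$ steps apart. The remaining work is
\[
\sum_{l'\le l}O(h_l/h_{l'})(h_{l'}+\log k)=O\bigl(h_l(L+(\log k)/\beta)\bigr)=O(Bh_l).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:two}.

\section{Chernoff bounds}\label{sec:chernoff}
The scheme of Theorem~\ref{thm:two} inherits the Chernoff bounds of \cite{CDKLT}. The scheme of Theorem~\ref{thm:one} has a different joint distribution, so it needs its own argument. Items of weight at least $\tau=\tau_n$ are estimated exactly, and we consider only the others.

\begin{theorem}
In the scheme of Theorem~\ref{thm:one}, for every set $I$ of items lighter than $\tau$ and every $0<\delta\le1$,
\[
\Pr\bigl[|\hat w_I-w_I|\ge\delta w_I\bigr]\le2\exp\bigl(-\delta^2w_I/(32\tau)\bigr).
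\]
\end{theorem}
\begin{proof}
Cut the last stage at step $n$. Let $Y_t$ be the adjusted weight of $I$ after stage $t$, counting items yet to arrive at their original weight. This is a martingale with $Y_0=w_I$. A stage preserves the total adjusted weight and drops items with $\sum u_i\le3\tau$. Hence $|Y_t-Y_{t-1}|\le3\tau$.

Suppose stage $t$ raises the threshold by $\Delta_t$, and let $c_t$ be the weight of its new items from $I$. An item has conditional variance $u_i(\tau'-u_i)_+$, where $\tau'$ is the threshold after the stage. No conditional covariance is positive, so $Y_t$ has conditional variance at most $\Delta_tY_{t-1}+\tau c_t$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get for $|\lambda_t|\le1/(3\tau)$ that
\[
\E[e^{\lambda_tY_t}]\le e^{\lambda_t^2\tau c_t}\,\E[e^{\lambda_{t-1}Y_{t-1}}],\qquad
\text{where }\lambda_{t-1}=\lambda_t+\lambda_t^2\Delta_t .
\]
Start at the last stage with $\lambda=\pm\delta/(16\tau)$. Since $\sum_t\Delta_t\le\tau$, backward induction gives $|\lambda_t-\lambda|\le4\lambda^2\tau$ and $|\lambda_t|\le2|\lambda|$. Therefore $\E[e^{\lambda(\hat w_I-w_I)}]\le e^{8\lambda^2\tau w_I}$, and Markov's inequality finishes the proof.
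\end{proof}

\subsection{Concluding remarks}
For integer weights, the worst-case time per item of a \varoptk\ reservoir is $\Theta(1)$. If the exact threshold must be reported, it is $\Theta(\log k/\log\log k)$ at logarithmic word length. The constants in our constructions are large, and we make no claim about practical speed. The constant-time scheme satisfies (i)--(iii) and has exponential tails, but we do not claim for it the higher-order product inequalities called (iii$+$) in \cite{CDKLT}.

\end{document}
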